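# Universal foliated snaking in multivariable reaction–diffusion systems: The Hénon map at the right folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foliated snaking is an arrangement of periodic trains of large (L) and small (S) peaks that Knobloch and Yochelis computed in a model of side-branching and conjectured to be universal. We prove universality between the exchange point and the right folds, for any number of components, under explicit nondegeneracy conditions on the one-peak branch. On a large periodic domain every cyclic word in L and S labels exactly one branch. Near the right folds these branches are joined according to the periodic orbits of the area-preserving Hénon map. The coupling in this map is set by the second spatial eigenvalue, however large it is compared with the first. Exactly $N-1$ symmetric half-branches leave the primary $N$-peak branch, and for $N=4$ one of LLLS and LSSS is a tertiary branch. At the exchange point, bound pairs of peaks disappear in an accumulating sequence of folds. The hypotheses of the classification are verified for an open set of parameters in the side-branching model.

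*Keywords:* localized states, foliated snaking, spatial resonance, Hénon map, reaction–diffusion systems

## 1. Introduction

Reaction–diffusion (RD) models of chemical, biological and ecological media often support isolated peaks on a uniform background. A large domain can hold several peaks, not necessarily of equal height, and the number of steady states then grows quickly. Very different models produce similar bifurcation diagrams for these states. We show here that a large part of the diagram is determined by a single peak and its linearization.

### 1.1 Localized states and foliated snaking

Peaks with oscillatory tails can lock together, and their bound states are commonly organized by homoclinic snaking [1]. For monotone tails one finds foliated snaking [2,3]. Its *primary branches* consist of $N$ identical equispaced peaks, which change from S to L at a fold. Its *cross-links* contain peaks of both kinds.

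Several pieces of this picture have a rigorous basis. A symmetric homoclinic orbit is accompanied by orbits of long period [4], and the fold of one-peak states is analyzed in [5]. Two nondegenerate homoclinic orbits to a real saddle generate multipeak periodic orbits in Hamiltonian [6] and reversible [7] systems. Those results do not cover the fold, where the two orbits merge.

Trains of unequal spikes are also known in singularly perturbed models [8–10], where the secondary bifurcations coincide at leading order. The Hénon map is a familiar limit of return maps near tangencies between invariant manifolds of periodic orbits (see [11] and its references). Here we deal with a loop to an equilibrium, in any dimension and without a first integral.

### 1.2 Localized states in a model of side-branching

Knobloch and Yochelis [12,13] studied Meinhardt's model [14]. With the rate constants renamed it reads

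$$
\begin{aligned}
A_t&=D_AA_{xx}+kSA^2/H-\mu_AA+\rho_AY,\\
H_t&=D_HH_{xx}+kSA^2-\mu_HH+\rho_HY,\\
S_t&=D_SS_{xx}+k_0-\mu_SS-k_SYS,\\
Y_t&=D_YY_{xx}+k_YA-\mu_YY+Y^2/(1+fY^2).
\end{aligned}\tag{1}
$$

Numerical continuation in $\rho_H$ revealed foliated snaking between a Turing point, at $1.0011\cdot10^{-5}$, and right folds near $\rho_{\rm SN}\simeq2.241\cdot10^{-5}$. The tails are monotone beyond an *exchange point* (EP), $\rho_{\rm EP}\simeq1.04\cdot10^{-5}$, where a real spatial eigenvalue replaces a complex pair as the leading one.

These authors conjectured that the structure is universal. They also proposed that the EP acts like a Belyakov–Devaney point, at which bound peaks separate to infinity. The formal analysis in [15] treats a fold at a Belyakov–Devaney point in four dimensions. Exchange points without reversibility are studied in [16], and recent computations involving them appear in [17].

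### 1.3 Problem outline

We classify the $N$-peak states of a general RD system between the EP and the right folds, for every fixed $N$ and all large domains. The main result is Theorem 2, which resolves the folds.

The difficulty is a cancellation. Let $\ell$ be the mean spacing and $\lambda_1<\lambda_2$ the two slowest decay rates. Neighboring peaks interact at order $e^{-\lambda_1\ell}$. Once their positions have adjusted, however, the nearest-neighbor coupling of their heights is only of order $e^{-\lambda_2\ell}$. This can be smaller than any prescribed power of the leading interaction. We extract it from a determinant, without normal forms or nonresonance conditions.

Section 2 gives the hypotheses and the linear theory. Section 3 states and proves the nonlinear results and applies them to (1). Section 4 compares them with [12].

## 2. Linear analysis of the uniform state and the peak tails

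Consider $U_t=DU_{xx}+F(U,\rho)$ with $U\in\mathbb R^m$, $m\ge2$. Here $D$ is positive and diagonal, $F$ is real analytic, and the background state has been shifted to $U=0$. We allow a drift speed $c$:

$$DU''+cU'+F(U,\rho)=0.\tag{2}$$

The background is assumed to be spatially hyperbolic. Then $-D^{-1}F_U(0,\rho)$ has a square root $\Lambda(\rho)$ whose eigenvalues $\lambda_k$ have positive real part. For simple $\lambda_k$ choose $e_k,e_k^*$ with

$$\Lambda e_k=\lambda_ke_k,\qquad \Lambda^TDe_k^*=\lambda_kDe_k^*,\qquad 2\lambda_k\,e_k^*\cdot De_k=1,$$

where the product is bilinear.

**(H1)** On $[\rho_0,\rho_{\rm SN}]$ the eigenvalue $\lambda_1$ is real and simple, and $\nu(\rho)=\min_{k\ge2}\operatorname{Re}\lambda_k-\lambda_1$ is positive. One exception is allowed: $\rho_0$ may be an EP. This means that the minimum is attained by one simple pair $\lambda_1+\nu\pm i\omega$, with $\omega>0$, $\nu(\rho_0)=0$ and $\nu'(\rho_0)>0$. At $\rho_{\rm SN}$, $\lambda_2$ is real and simple, and $\lambda_2<\operatorname{Re}\lambda_k$ for $k\ge3$.

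**(H2)** There is an analytic family of distinct, nonzero, even, localized steady states $Q_a$ at $\rho=\rho_{\rm SN}-a^2\in[\rho_0,\rho_{\rm SN}]$. Let $\mathcal L_a=D\partial_x^2+F_U(Q_a,\rho)$ act on $L^2(\mathbb R)$. Its kernel is spanned by $Q_a'$ for $a\ne0$, and by $Q_0'$ and $\phi=\partial_aQ_a|_{a=0}\neq0$ for $a=0$. Moreover $Q_a'\notin\operatorname{ran}\mathcal L_a$ and $F_\rho(Q_0,\rho_{\rm SN})\notin\operatorname{ran}\mathcal L_0$.

Thus the one-peak branch has a nondegenerate fold. We call $Q_a$ an L peak if $a>0$ and an S peak if $a<0$.

The operator $\mathcal L_a$ has Fredholm index zero on both even and odd functions. Its adjoint therefore has a unique odd null vector $\psi^o$ with $\int\psi^o\cdot Q_a'=1$. At $a=0$ it also has a unique even null vector $\psi^e$ with $\int\psi^e\cdot F_\rho=1$.

All our asymptotics rest on the following version of the exponential expansions of [18,19].

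**Lemma 1.** *Let $\Lambda_n\to\Lambda$ be complex matrices and let $T_n\to\infty$. Suppose that the eigenvalues of $\Lambda$ of least real part are simple, with total spectral projection $\Pi$. Let $l_n$ be the least real part in the spectrum of $\Lambda_n$. Suppose that*

$$\|\Theta_n(t)\|\le C(e^{-\gamma t}+e^{-\gamma(T_n-t)})\quad\text{on }[0,T_n],\qquad\gamma>0,$$

*and that $\Theta_n(t)\to\Theta_+(t)$ and $\Theta_n(T_n+t)\to\Theta_-(t)$ locally uniformly. Let $\Phi_n$ and $\Phi_\pm$ be the evolution operators generated by $-\Lambda_n+\Theta_n$ and $-\Lambda+\Theta_\pm$. Then the limits*

$$\Omega_+=\lim_{\tau\to\infty}e^{\Lambda\tau}\Pi\,\Phi_+(\tau,0),\qquad \Omega_-=\lim_{\tau\to\infty}\Phi_-(0,-\tau)\,e^{\Lambda\tau}\Pi$$

*exist, and $\Phi_n(T_n,0)=\Omega_-e^{-\Lambda_nT_n}\Omega_++o(e^{-l_nT_n})$.*

*Proof.* Since $\|e^{-\Lambda_nt}\|\le Ce^{-l_nt}$, Gronwall's inequality gives $\|\Phi_n(t,s)\|\le Ce^{-l_n(t-s)}$ for $t\geq s$, and similarly for $\Phi_\pm$. The expressions under the limits therefore have $\tau$-derivatives $O(e^{-\gamma\tau})$, and so converge.

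Split $[0,T_n]$ at $\tau$ and $T_n-\tau$. By variation of constants, replacing the middle factor by $e^{-\Lambda_n(T_n-2\tau)}$ changes $\Phi_n(T_n,0)$ by at most $Ce^{-\gamma\tau}e^{-l_nT_n}$. For fixed $\tau$ the resulting product is

$$[\Phi_-(0,-\tau)e^{\Lambda\tau}\Pi]\,e^{-\Lambda_nT_n}\,[e^{\Lambda\tau}\Pi\Phi_+(\tau,0)]+o(e^{-l_nT_n}).$$

Let first $n$ and then $\tau$ tend to infinity. ∎

The local stable manifold is a graph over $U$. Hence a decaying steady state, or a decaying solution of its linearization, satisfies $u'=(-\Lambda+O(e^{-\gamma x}))u$ for large $x$. The same holds for the adjoint equation with $D^{-1}\Lambda^TD$ in place of $\Lambda$. Lemma 1 then defines the following tail coefficients at $x=+\infty$:

- $b(a)$ and $\beta$ are the coefficients of $e^{-\lambda_1x}e_1$ in $Q_a$ and $\phi$;
- $\kappa(a)$ and $\alpha$ are the coefficients of $e^{-\lambda_1x}e_1^*$ in $\psi^o$ and $\psi^e$.

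Applied to the induced equations on $\bigwedge^2\mathbb R^m$ at $a=0$, it also defines numbers $B$ and $B^*$ by

$$e^{(\lambda_1+\lambda_2)x}\phi\wedge Q_0'\to B\,e_1\wedge e_2,\qquad e^{(\lambda_1+\lambda_2)x}\psi^e\wedge\psi^o\to B^*e_1^*\wedge e_2^*.\tag{3}$$

The limits defining the coefficients converge uniformly, so the coefficients are continuous in $a$ and in any further parameters.

**(H3)** $b(a)\kappa(a)\ne0$ along the branch, and $BB^*\ne0$.

For $m=2$ the condition $BB^*\neq0$ is automatic. Each wedge in (3) is then the Wronskian of two independent solutions of a first-order system, and Liouville's formula gives a nonzero limit.

## 3. Nonlinear results: The universal structure

### 3.1 Peak trains on large domains

We assume (H1)–(H3), fix $N$, and take $\delta>0$ sufficiently small. An *$N$-peak state* is an $L$-periodic solution of (2), with $|c|\le\delta$, for which there are amplitudes $a_j$ and positions $x_1<\dots<x_{N+1}=x_1+L$ such that:

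- $|\rho_{\rm SN}-a_j^2-\rho|\le\delta$;
- the gaps $\ell_j=x_{j+1}-x_j$ satisfy $\nu(\rho)\ell_j\ge1/\delta$;
- $U$ is $\delta$-close in $C^1$ to $Q_{a_j}(x-x_j)$ between the midpoints of the gaps adjacent to $x_j$.

Translates are identified, indices are taken modulo $N$, and $\ell=L/N$. Away from the fold, the signs of the $a_j$ form a cyclic word in L and S.

**Theorem 1.** *Fix $\rho_1<\rho_{\rm SN}$. If $\delta$ is small, $\rho_0<\rho\le\rho_1$, and $\nu(\rho)L$ is large enough, there is exactly one $N$-peak state for each cyclic word. It depends smoothly on $\rho$, and it is stationary if the word is reflection symmetric. With $b_j=b(a_j)$,*

$$\ell_j=\ell+\frac1{\lambda_1}\Big(\ln(b_jb_{j+1})-\frac2N\sum_i\ln|b_i|\Big)+o(1)\qquad(\nu L\to\infty).\tag{4}$$

All cyclic words with $N\le5$ are symmetric. Existence for symmetric words at fixed $\rho$ goes back to [6,7]. Theorem 1 adds a complete classification that includes drift and is uniform up to a distance $O(1/L)$ from the EP.

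At the fold two small quantities appear:

$$p=e^{-\lambda_1\ell},\qquad \epsilon=\frac{BB^*}{\lambda_1\kappa b}\,e^{-\lambda_2\ell},\tag{5}$$

with all coefficients evaluated at $a=0$. A bar denotes the mean over $j$.

**Theorem 2.** *Let $N\ge2$, let $\rho_1$ be close to $\rho_{\rm SN}$, and let $L$ be large. There are numbers $a_*,\rho_*$, exponentially close to $0,\rho_{\rm SN}$, and $h=-(4\alpha\beta+o(1))p$ with the following property. The $N$-peak states with $\rho\ge\rho_1$ and labeled peaks correspond one to one, through $a_j=a_*+y_j$, to the small real solutions of*

$$\mu+\epsilon(y_{j+1}-2y_j+y_{j-1})-y_j^2=R_j(y,\mu),\qquad \rho=\rho_*+h\bar y-\mu\ \ge\rho_1.\tag{6}$$

*The remainder commutes with cyclic shifts and reflections. It is analytic on a complex neighborhood of zero independent of $L$, where $|R|\le o(1)(|\mu|+|\epsilon||y|+|y|^2)$ as $L\to\infty$. Moreover:*

*(i) All solutions satisfy $\mu\ge-o(\epsilon^2)$ and $|y|^2\le C(|\mu|+\epsilon^2)$. With $y=\epsilon u$ and $\mu=\epsilon^2M$, the equations converge on bounded sets, with all derivatives, to the area-preserving Hénon recurrence*

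$$u_{j+1}-2u_j+u_{j-1}=u_j^2-M.\tag{7}$$

*(ii) For $\mu\ge11\epsilon^2$ the solutions form exactly $2^N$ disjoint analytic curves, parametrized by $\mu$ and labeled by $\sigma_j=\operatorname{sgn}y_j$. These continue into the branches of Theorem 1.*

*(iii) Suppose $\alpha\beta\ne0$. On the curve $\sigma$, for $\mu=O(h^2)$,*

$$\rho-\rho_*=h\bar\sigma\sqrt\mu-\mu+o(h^2).$$

*If $h\bar\sigma>0$, the curve has a nondegenerate fold at $\rho=\rho_*+h^2(\bar\sigma^2/4+o(1))$.*

Equation (7) retains no information about the model. It has the following consequences.

**Corollary 3.** *For large $L$:*

*(a) In the range of Theorems 1 and 2, the secondary bifurcations of the primary branch occur exactly at*

$$y_j=-2\epsilon\big(\sin^2(\pi k/N)+o(1)\big),\qquad 1\le k\le N/2.$$

*If $\alpha\beta\neq0$, the one nearest the fold is $k=1$ when $h\epsilon>0$, and $k=\lfloor N/2\rfloor$ when $h\epsilon<0$.*

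*(b) Up to relabeling, exactly $N-1$ half-branches of reflection-symmetric states leave the primary branch.*

*(c) For $N=2$, LS ends on the primary branch. For $N=3$, LSS and LLS form one smooth curve, which crosses the primary branch once. For $N=4$ and $\epsilon>0$, the branches LSLS, LLSS and LLLS end on the primary branch, while LSSS ends on LSLS. For $\epsilon<0$, interchange L and S.*

Finally, suppose that $\rho_0=\rho_{\rm EP}$. Let $Q$ be either the L peak or the S peak; by (H2) it continues through $\rho_{\rm EP}$. At the EP, let $\tilde b,\tilde\kappa$ be the tail coefficients of $Q,\psi^o$ belonging to $\lambda_1+i\omega$, and write

$$re^{-i\varphi}=2\tilde\kappa\tilde b/(\kappa b),\qquad r\ge0.$$

A *bound pair* of separation $\ell$ is an even localized steady state on the line that is $C^1$-close to $Q(x-\ell/2)+Q(x+\ell/2)$.

**Theorem 4.** *Assume $r>0$. There is a neighborhood of $\rho_{\rm EP}$ in which the following holds for all large integers $n$. The window $2\pi n\le\omega(\rho)\ell+\varphi\le2\pi(n+1)$ contains exactly two bound pairs for $\rho<\rho_n$ and none for $\rho>\rho_n$. The two merge in a nondegenerate fold, and*

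$$\rho_n-\rho_{\rm EP}=\frac{\omega(\rho_{\rm EP})}{2\pi\nu'(\rho_{\rm EP})}\,\frac{\ln r+o(1)}{n}.\tag{8}$$

Thus the folds accumulate from below if $r<1$. If $r>1$, bound pairs survive beyond the EP, and their number in these windows is asymptotic to $\omega\ln r/(\pi\nu)$ as $\rho\downarrow\rho_{\rm EP}$.

In the proofs, each $o(1)$ estimate is established along arbitrary sequences on which the bounded data converge. It is therefore uniform. When the data may be complex, Cauchy's estimate gives the same bound for derivatives.

### 3.2 Matching peaks and gaps

We cut a solution into cores and gaps, in the manner of Shilnikov and Lin [18–20].

**Gaps.** Write the local stable manifold of (2) as $U'=\Gamma(U;\rho,c)$, and introduce coordinates $(v,w)$ by

$$(U,U')=\big(v+w,\ \Gamma(v;\rho,c)-\Gamma(w;\rho,-c)\big).$$

The stable and unstable manifolds become $w=0$ and $v=0$. Reflection exchanges $v$ and $w$ and reverses $c$. Hence

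$$v'=-\mathcal A(v,w;\rho,c)v,\qquad w'=\mathcal A(w,v;\rho,-c)w,\qquad \mathcal A(0,0;\rho,0)=\Lambda.\tag{9}$$

We use the standard solution of the Shilnikov problem, obtained by contraction [18,19]. For small $\xi,\eta$ and any $T>0$, exactly one small solution of (9) has $v(0)=\xi$ and $w(T)=\eta$. It is analytic in the data and parameters, which may be complex. For some $\gamma>0$ it satisfies

$$|v(t)|\le C|\xi|e^{-\gamma t},\qquad |w(t)|\le C|\eta|e^{-\gamma(T-t)}.\tag{10}$$

Write $v(T)=V(\xi,\eta,T;\rho,c)$. By symmetry, $w(0)=V(\eta,\xi,T;\rho,-c)$.

As $T\to\infty$, the two ends of this solution converge to orbits in the stable and unstable manifolds. By (10), Lemma 1 applies to the first equation in (9), read as a linear equation for $v$ along the given solution.

**Cores.** Fix a large $X$. Consider triples $(U,\rho,c)$ solving (2) on $[-X,X]$, close to the surface $(Q_a(x-\theta),\rho_{\rm SN}-a^2,0)$ with $\theta$ small. They form a manifold of dimension $2m+2$, with coordinates $(U(0),U'(0),\rho,c)$. Nearest-point projection onto the surface extends $a$ and $\theta$ to analytic functions on this manifold. Let $v$ be the stable coordinate at $-X$, and $w$ the unstable coordinate at $X$.

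We claim that $(a,\theta,v,w)$ are coordinates near the surface. Dots denote variations. A tangent vector with $\dot v=\dot w=0$ extends to a decaying solution on the line of

$$\mathcal L_a\dot U+\dot c\,Q_a'+\dot\rho\,F_\rho=0.\tag{11}$$

Splitting (11) into even and odd parts and using (H2) shows that the vector is tangent to the surface. It vanishes if also $\dot a=\dot\theta=0$. This proves the claim, including at the fold.

The parameter and speed of a core are thus analytic functions $\mathsf P$ and $\mathsf C$ of $(a,\theta,v,w)$. So are its stable coordinate $\xi$ at $X$ and its unstable coordinate $\eta$ at $-X$. The reflection $(a,\theta,v,w)\mapsto(a,-\theta,w,v)$ preserves $\mathsf P$, reverses $\mathsf C$, and exchanges $\xi$ and $\eta$. At $v=w=0$,

$$\mathsf P=\rho_{\rm SN}-a^2,\qquad\mathsf C=0,\qquad\xi=Q_a(X-\theta),\qquad\eta=Q_a(X+\theta).$$

Place $N$ cores with centers $T_j+2X$ apart. They belong to a periodic solution of (2) exactly when

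$$v_{j+1}=V(\xi_j,\eta_{j+1},T_j;\rho,c),\qquad w_j=V(\eta_{j+1},\xi_j,T_j;\rho,-c),\tag{12a}$$
$$\mathsf C_j=c,\tag{12b}$$
$$\mathsf P_j=\rho.\tag{12c}$$

Every $N$-peak state has this form. We define the position of a peak as the center for which $\theta=0$.

**Response of a core.** At $\theta=0$, a tangent vector with $\dot w=0$ extends to a decaying solution of (11) for which $(\dot U,\dot U')$ jumps by $(\dot v,-\Lambda\dot v)$ at $-X$. Integration against an adjoint null vector $\psi$ gives

$$\dot c\int\psi\cdot Q_a'+\dot\rho\int\psi\cdot F_\rho=\pi_\psi(-X)\cdot\dot v,\qquad \pi_\psi=-\Lambda^TD\psi-D\psi'.$$

Hence $\mathsf C_v=\pi_{\psi^o}(-X)$ and, at $a=0$, $\mathsf P_v=\pi_{\psi^e}(-X)$. For $\theta\neq0$ one translates $\psi$.

The pairing $\psi\cdot D\dot U'-\psi'\cdot D\dot U$ is constant on solutions of $\mathcal L_a\dot U=0$. It vanishes on those tangent to the unstable manifold. Therefore $\pi_\psi\cdot\dot v$ is constant along the normal equation $\dot v'=-\mathcal A(0,w)\dot v$ on $x\le-X$. This is the equation that defines $\Omega_-$. If $t_k$ is the coefficient of a leading term $e^{\lambda_kx}e_k^*$ of $\psi$ at $-\infty$, then

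$$\pi_\psi(-X)\cdot\Omega_-e_k=\lim_{\tau\to\infty}e^{\lambda_k\tau}\pi_\psi(-X-\tau)\cdot e_k=-t_ke^{-\lambda_kX}.\tag{13}$$

Similarly, $\Omega_+\xi$ is the leading part of the tail of $Q_a$ at $X-\theta$.

Now let $T\to\infty$ and $cT\to0$ in one gap. Let the cores on its left and right tend to $(a,\theta,0,0)$ and $(a',\theta',0,0)$, both at the limiting value of $\rho$. Since $\psi^o$ is odd, Lemma 1 and (13) give

$$\mathsf C_vV=\sum_k\kappa^{(k)}(a')\,b^{(k)}(a)\,e^{-\lambda_k(\rho)(T+2X+\theta'-\theta)}+o\big(\max_k|e^{-\lambda_k(\rho)T}|\big).\tag{14}$$

The sum runs over the leading eigenvalues, with their tail coefficients. It has three terms if $\rho\to\rho_{\rm EP}$ and one term otherwise. This is the usual law of weak pulse interaction [21].

### 3.3 Primary branches and cross-links

*Proof of Theorem 1.* We first locate all solutions, by an argument that is also valid at the fold. Take $N$-peak states with $\delta\to0$ and center the cores so that $\theta_j=0$. Put $\ell_{\min}=\min\ell_j$ and $p_0=e^{-\lambda_1\ell_{\min}}$.

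By (10) and (12), $c$, $v_j$, $w_j$ and $\rho_{\rm SN}-a_j^2-\rho$ are $O(e^{-\gamma\ell_{\min}})$. Thus (14) applies to gaps with $\ell_j\le2\ell_{\min}$. Its complex terms are negligible because $\nu\ell_j\to\infty$. Longer gaps contribute $o(p_0)$ by Lemma 1. With $\kappa_j=\kappa(a_j)$, equation (12b) becomes

$$c\,\frac{b_j}{\kappa_j}=J_{j-1}-J_j+o(p_0),\qquad J_j=b_jb_{j+1}e^{-\lambda_1\ell_j}.\tag{15}$$

By (H3), $b$ and $\kappa$ have constant sign on the branch. Summing over $j$ gives $c=o(p_0)$, and then $J_j-J_{j-1}=o(p_0)$. Since $\max J_j$ is comparable to $p_0$, all ratios $J_i/J_j$ tend to one. Together with $\sum\ell_j=L$, this gives (4), with an error that is small with $\delta$.

Next fix a word, and place the cores at the distances given by the main term of (4). Remove translations by imposing $\sum\theta_j=0$. This selects one nearby translate, since the derivative of the sum under translation is close to $N$.

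With $p=e^{-\lambda_1(\rho)\ell}$, set $(v,w,c)=p(\hat v,\hat w,\hat c)$ and divide (12a,b) by $p$. By Lemma 1 the system converges uniformly on a complex neighborhood as $\nu L\to\infty$.

In the limit, (12c) reads $a_j^2=\rho_{\rm SN}-\rho$ and has simple roots. Equation (12a) gives $\hat v,\hat w$ explicitly in terms of $a,\theta$. Equation (12b) then reads

$$\hat c\,\frac{b_j}{\kappa_j}=\hat J\big(e^{-\lambda_1(\theta_j-\theta_{j-1})}-e^{-\lambda_1(\theta_{j+1}-\theta_j)}\big),\qquad\hat J=\prod_i|b_i|^{2/N}.\tag{16}$$

The solution $\theta=0$, $\hat c=0$ is nondegenerate. Indeed, summing the linearized equations gives $\hat c=0$, and the discrete Laplacian is invertible on vectors of mean zero.

The implicit function theorem gives exactly one solution in a fixed neighborhood. It is smooth in $\rho$ and converges to the limiting solution, which proves (4). By the first part of the proof and (12a), every $N$-peak state with this word lies in that neighborhood.

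If the word is symmetric, reflection produces a state with the same word and speed $-c$. Uniqueness gives $c=0$. ∎

### 3.4 Behavior near the right folds

Put the cores at $j\ell$, and regard $(a_1,\dots,a_N,\rho)$ as complex parameters near $(0,\rho_{\rm SN})$. The nondegeneracy of (16) holds at the fold too. The preceding argument therefore solves (12a,b) uniquely for $v,w,\theta,c$. What remains is

$$G_j:=\mathsf P_j-\rho=\rho_{\rm SN}-\rho-a_j^2+O(e^{-\gamma\ell})=0\tag{17}$$

on a fixed complex neighborhood. By uniqueness, $G$ commutes with shifts and reflections. By the first part of §3.3, (17) captures all $N$-peak states with $\rho$ near $\rho_{\rm SN}$.

The primary branch $a_j\equiv a$ is a graph over $a$. On it $\theta_j=0$, $c=0$, and $v_j=w_j$ is independent of $j$. The Jacobian $\partial G_i/\partial a_j$ is a symmetric circulant matrix. Let $K(z)$ be its eigenvalue on the vector $(z^j)$, where $z^N=1$. By (17),

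$$K(z)=-2a+O(e^{-\gamma\ell}).\tag{18}$$

**Lemma 2.** *At points of the primary branch with $a=O(e^{-\gamma\ell})$, there is a number $K_0$, independent of $z$, such that for $z\ne1$*

$$K(1)-K(z)=-4\alpha\beta p+o(p),\tag{19}$$
$$K(z)=(1+o(1))\big[K_0+\epsilon(z+z^{-1}-2)+o(\epsilon)\big].\tag{20}$$

*Proof.* Since $\ell(\rho-\rho_{\rm SN})\to0$, the exponents may be evaluated at $\rho_{\rm SN}$. Let $T=\ell-2X$, and let $\mathcal T=V_\xi$ and $\mathcal R=V_\eta$ at the primary state. Both matrices tend to zero by (10) and Cauchy's estimate.

*Step 1: transmission through a gap.* Write the variational equation of (9) as

$$\dot v'=\mathcal A_{11}\dot v+\mathcal A_{12}\dot w,\qquad \dot w'=\mathcal A_{21}\dot v+\mathcal A_{22}\dot w.$$

Here $\mathcal A_{12}=O(|v|)$ and $\mathcal A_{21}=O(|w|)$, while $\mathcal A_{11}+\Lambda$ and $\mathcal A_{22}-\Lambda$ are $O(|v|+|w|)$.

In a norm adapted to $\Lambda$, the cone $|\dot w|\le|\dot v|$ is backward invariant. The solutions with $\dot w(T)=0$ therefore form a graph $\dot w=\Sigma(t)\dot v$ with $\|\Sigma\|\le1$. It satisfies

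$$\Sigma'=\mathcal A_{22}\Sigma-\Sigma(\mathcal A_{11}+\mathcal A_{12}\Sigma)+\mathcal A_{21},\qquad\Sigma(T)=0.$$

The first two terms contract in backward time, at a rate of at least $2\gamma$ after decreasing $\gamma$ if necessary. Hence $\Sigma=O(e^{-\gamma(T-t)})$ and $\mathcal A_{12}\Sigma=O(e^{-\gamma T})$.

The matrix $\mathcal T$ is the evolution operator of $\dot v'=(\mathcal A_{11}+\mathcal A_{12}\Sigma)\dot v$ over $[0,T]$. Lemma 1 applies to this equation. It also applies to its second exterior power, whose leading eigenvalue $\lambda_1+\lambda_2$ is simple. Thus

$$\|\mathcal T\|=O(p),\qquad\|{\textstyle\bigwedge^2}\mathcal T\|=O(p|\epsilon|).\tag{21}$$

The limiting equation at the left end is the variational equation on the stable manifold, solved by $\phi$ and $Q_0'$. At the right end it is the normal equation of §3.2. At $(a,\theta,v,w)=0$ define

$$\mathbf E=(\eta_a,\eta_\theta)=\big(\phi(X),Q_0'(X)\big),\qquad \mathbf N=\binom{\mathsf P_w}{\mathsf C_w}=\binom{\pi_{\psi^e}(-X)}{-\pi_{\psi^o}(-X)}.$$

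As $x\to+\infty$, the vectors $\pi_{\psi^e}(-x)$ and $-\pi_{\psi^o}(-x)$ are the images of $\psi^e(x)$ and $\psi^o(x)$ under one and the same matrix $-2\Lambda^TD+o(1)$. Calculation (13) therefore applies both to these vectors and to their wedge. With (3) it yields

$$\mathbf N\mathcal T\mathbf E=-p\binom\alpha\kappa(\beta,\ -\lambda_1b)+o(p),\tag{22}$$
$$\det(\mathbf N\mathcal T\mathbf E)={\textstyle\bigwedge^2}\mathbf N\,{\textstyle\bigwedge^2}\mathcal T\,{\textstyle\bigwedge^2}\mathbf E=(BB^*+o(1))\,e^{-(\lambda_1+\lambda_2)\ell}.\tag{23}$$

*Step 2: Fourier modes.* For perturbations proportional to $z^j$, the linearization of (12) at fixed $(\rho,c)$ is

$$\mathbf D(z):(\dot a,\dot\theta,\dot v,\dot w)\mapsto\big(\dot{\mathsf P},\ \dot{\mathsf C},\ \dot v-z^{-1}\mathcal T\dot\xi-\mathcal R\dot\eta,\ \dot w-z\mathcal T\dot\eta-\mathcal R\dot\xi\big).$$

Let $d(z)=\det\mathbf D(z)$. Reflection conjugates $\mathbf D(z)$ to $\mathbf D(1/z)$. Translation of the periodic state gives a null vector of $\mathbf D(1)$ with $\dot\theta\ne0$. Hence the identities

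$$d(z)=d(1/z),\qquad d(1)=0\tag{24}$$

hold exactly.

The $(\dot v,\dot w)$ block of $\mathbf D$ is $I+o(1)$. Eliminating it leaves a $2\times2$ matrix $\mathbf M(z)$ with $\det\mathbf M=(1+o(1))d$. By reflection $\mathbf M(1)$ is diagonal, and by translation $\mathbf M_{22}(1)=0$.

Symmetry forces $\dot c=0$ for every amplitude mode, and $\dot\theta=0$ for $z=1$. For $z\ne1$, the condition $\dot{\mathsf C}=0$ determines $\dot\theta$. Therefore

$$K(1)=\mathbf M_{11}(1),\qquad K(z)=\det\mathbf M(z)/\mathbf M_{22}(z)\quad(z\ne1).\tag{25}$$

*Step 3: terms of order $p$.* Expand $\mathbf M$ in $\mathcal T$. The term of order zero is diagonal and independent of $z$. The linear term containing $z$ is $z\mathbf N\mathcal T\mathbf E+o(p)$. The coefficient of $z^{-1}$ is obtained from that of $z$ by conjugation with $\operatorname{diag}(1,-1)$. From (22) and $\mathbf M_{22}(1)=0$ we find

$$\mathbf M(z)=\begin{pmatrix}m_0&0\\0&0\end{pmatrix}+p\begin{pmatrix}-\alpha\beta(z+z^{-1})&\lambda_1\alpha b(z-z^{-1})\\-\kappa\beta(z-z^{-1})&\lambda_1\kappa b(z+z^{-1}-2)\end{pmatrix}+o(p),\tag{26}$$

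with $m_0$ independent of $z$. Now

$$(z-z^{-1})^2=(z+z^{-1}-2)(z+z^{-1}+2).$$

Hence (25) gives $K(z)=m_0+2\alpha\beta p+o(p)$ for $z\ne1$, and $K(1)=m_0-2\alpha\beta p+o(p)$. This proves (19). The absence of $z$ from the first expression is the cancellation mentioned in §1.3.

*Step 4: the determinant.* The variable $z$ enters $\mathbf D$ only through $z^{-1}\mathcal T$ in the third block of rows and $z\mathcal T$ in the fourth. Thus $d(z)=\sum_{|n|\le m}d_nz^n$.

Use multilinearity in the rows and the Cauchy–Binet formula. For $n\ge0$, each term of $d_n$ is a bounded coefficient times two minors of $\mathcal T$, of orders $i$ and $i+n$ for some $i\geq0$. By (21) and Laplace expansion, every minor of order at least three is $O(p^2|\epsilon|)$. Consequently $d_n=o(p\epsilon)$ for $n\ge3$.

Up to the same error, $d_2$ is a linear combination of $2\times2$ minors of $\mathcal T$, taken from the fourth block alone. By (21), its coefficients may be replaced by their limits as $\ell\to\infty$. In that limit $\mathcal R=0$, and the derivatives of $\mathsf P,\mathsf C$ with respect to $a,\theta$ vanish. Hence $d_2$ equals, up to $o(p\epsilon)$, the coefficient of $z^2$ in

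$$\det\begin{pmatrix}0&\mathbf N\\-z\mathcal T\mathbf E&I-z\mathcal T\eta_w\end{pmatrix}=z^2\det(\mathbf N\mathcal T\mathbf E)+O(z^3).$$

By (23) and (5), $d_2=\lambda_1\kappa b\,p\epsilon\,(1+o(1))$. Finally, (24) gives

$$d(z)=\sum_{n\ge1}d_n(z^n+z^{-n}-2)=(z+z^{-1}-2)\big[d_1+d_2(z+z^{-1}+2)\big]+o(p\epsilon).$$

Insert this and $\mathbf M_{22}$ from (26) into (25). The result is (20), with $K_0=(d_1+4d_2)/(\lambda_1\kappa bp)$. ∎

The coefficient $d_1$ is not known to this accuracy. It will be absorbed in the choice of origin.

*Proof of Theorem 2.* Let $z_1=e^{2\pi i/N}$. By (18) and the intermediate value theorem, the primary branch has a point $(a_*,\rho_*)$, with $a_*=O(e^{-\gamma\ell})$, at which $K(z_1)=\epsilon(z_1+z_1^{-1}-2)$. There (20) forces $K_0=o(\epsilon)$. Hence

$$K(z)=\epsilon(z+z^{-1}-2)+o(\epsilon)\quad(z\ne1),\qquad K(1)=-4\alpha\beta p+o(p).$$

Expand (17) about this point. Cauchy's estimate gives

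$$
\begin{aligned}
G_j={}&G_\rho(\rho-\rho_*)+K(1)\bar y+\epsilon(y_{j+1}-2y_j+y_{j-1})-y_j^2\\
&+o(1)\big(|\epsilon||y|+|y|^2+|\rho-\rho_*|^2\big),
\end{aligned}
$$

where $G_\rho=-1+o(1)$ does not depend on $j$. Set $h=-K(1)/G_\rho$ and $\mu=h\bar y-(\rho-\rho_*)$. The first two terms equal $-G_\rho\mu$, and (6) follows with the stated remainder.

(i) Summing (6) gives $N\mu-\sum y_j^2=o(1)(|\mu|+\epsilon^2+|y|^2)$, which implies both bounds. The rescaled remainder $R/\epsilon^2$ tends to zero on bounded complex sets, so its derivatives do as well.

(ii) We use the horseshoe estimate of Devaney and Nitecki [22]. Put $q=\epsilon/\sqrt\mu$ and $y_j=\sqrt\mu\,(Z_j-q)$, so that $|q|\le11^{-1/2}$. By (i), $Z$ is bounded. Up to an error that is uniformly $o(1)$ in $C^1$, (6) becomes

$$Z_j^2=1-q^2+q(Z_{j+1}+Z_{j-1}).\tag{27}$$

Considering the largest $|Z_j|$ shows that every solution of (27) lies in the cube $|Z_j|\le1+|q|$. On this cube the right side lies between $1-2|q|-3q^2$ and $(1+|q|)^2$, and the lower bound exceeds $q^2$.

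For each sign pattern $\sigma$, taking signed square roots in (27) therefore defines a contraction of the cube. Its fixed point is nondegenerate and satisfies $\operatorname{sgn}(Z_j-q)=\sigma_j$. By compactness in $q$, these $2^N$ solutions persist for large $L$ and no others appear. Where the ranges overlap, they agree with the states of Theorem 1 by uniqueness.

(iii) If $\alpha\beta\ne0$, then $\epsilon=o(h)$. By (ii), $y_j=\sigma_j\sqrt\mu\,(1+o(1))+O(\epsilon)$, which gives the expansion of $\rho$. With $\sqrt\mu=|h|t$, the function $(\rho-\rho_*)/h^2$ converges to $\operatorname{sgn}(h)\bar\sigma t-t^2$, with derivatives on compact subsets of $t>0$. Its nondegenerate maximum persists. ∎

### 3.5 Spatial resonances

*Proof of Corollary 3.* (a) Only bounded values of $M$ need attention, by Theorem 1 and Theorem 2(ii). On the primary branch $u_j=u$, $M=u^2$ of (7), the mode $z=e^{2\pi ik/N}$ has eigenvalue $-4\sin^2(\pi k/N)-2u$.

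For $k\ne0$ this has one simple zero, which persists. At all other points the Jacobian with respect to $(u_1,\dots,u_N,M)$ is onto, so there is no branching. Part (b) shows that branching does occur at each zero. The ordering follows because, by Theorem 2(iii), the primary fold lies at $y_j\sim h/2$.

(b) For $k<N/2$ the kernel is a plane. The symmetries act on it as the dihedral group of order $2n$, where $n=N/\gcd(k,N)$. Each reflection fixes a line in this plane. In the fixed subspace of that reflection a simple eigenvalue crosses zero transversally, so exactly one curve bifurcates [23].

The same argument applies among states of period $n$, so by uniqueness the curve consists of such states. We obtain $2n$ half-branches, which form two classes under relabeling. For $k=N/2$ the kernel is a line, and a shift exchanges its two half-branches. Summing over $k$ gives $N-1$.

(c) With $Z_j=u_j+1$, equation (7) reads $Z_{j+1}+Z_{j-1}=Z_j^2-M+1$. Restrict it to a symmetric pattern, and subtract the equations at entries $s$ and $t$.

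| Pattern | Difference |
|---|---|
| $(s,t)$ or $(s,t,s,t)$ | $(t-s)(s+t+2)$ |
| $(s,t,t)$ | $(t-s)(s+t+1)$ |
| $(s,s,t,t)$ | $(t-s)(s+t)$ |
| $(s,g,t,g)$ | $(t-s)(s+t)$ |

By symmetry, the corresponding differences for the exact equations also contain the factor $t-s$. We divide it out, which preserves convergence with derivatives.

In the first three cases the limiting solution set is a line in $(s,t)$, with $M$ given by the remaining equation. It is a regular curve and crosses $s=t$ once, transversally. It therefore persists up to $M=12$, where it joins the curves of Theorem 2(ii).

In the last case the solution set is the regular curve

$$t=-s,\qquad M=1+g^2,\qquad s^2=g^2+2g.$$

This curve has two components, and each crosses $s=t$ once, transversally. The component $g\ge0$ carries the signs $(+,+,-,+)$ and crosses at $Z=0$, on the primary branch. The component $g\le-2$ carries $(+,-,-,-)$ and crosses at $(0,-2,0,-2)$, on LSLS.

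At both points the Jacobian of the period-two equations is $4Z_1Z_2-4=-4$. The perturbed crossings therefore stay on the same two branches. Since $y=\epsilon u$, the sign $+$ means L exactly when $\epsilon>0$. ∎

### 3.6 Behavior near the exchange point

*Proof of Theorem 4.* The right core of a bound pair has $\theta=0$ and $w=0$, and the left core is its mirror image. The matching conditions are

$$v=V(\eta,\eta,\ell-2X;\rho,0),\qquad\mathsf P=\rho,\qquad\mathsf C=0.$$

Since $a\ne0$, the first two determine $v$ and $a$.

Introduce $\tau=\nu(\rho)\ell$ and $\vartheta=\omega(\rho)\ell+\varphi$. These are coordinates, because $\nu/\omega=\tau/(\vartheta-\varphi)$ has positive derivative in $\rho$ near the EP. By (14), the remaining condition is

$$g(\tau,\vartheta):=\frac{e^{(\lambda_1+\nu)\ell}}{\kappa b}\,\mathsf C=e^\tau+r\cos\vartheta+o(1+e^\tau)=0,\tag{28}$$

where the error is small for large $\ell$ and small $|\rho-\rho_{\rm EP}|$.

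Bounded complex changes of $(\tau,\vartheta)$ change $\rho$ by $O(1/\ell)$ and $\ell$ by $O(1)$. A complex change of $\ell$ amounts to multiplying (9) by $1+O(1/\ell)$. Lemma 1 covers both changes, so (28) may be differentiated.

At the ends of each window $g>0$. At zeros of $g$, $e^\tau$ is bounded, and the derivative in $\vartheta$ at fixed $\rho$ is

$$g_1=g_\vartheta+\frac{\tau}{\vartheta-\varphi}\,g_\tau=-r\sin\vartheta+o(1).$$

A multiple zero must therefore lie near $(\tau,\vartheta)=(\ln r,(2n+1)\pi)$. There the Jacobian of $(g,g_1)$ is $rI+o(1)$, so each window contains exactly one multiple zero.

At this zero $g$ has a nondegenerate minimum in $\vartheta$, whose value increases with $\rho$. At the corresponding parameter $\rho_n$ we have $\tau=\ln r+o(1)$ throughout the window, so there is no other zero. The number of zeros thus changes from two to none at $\rho_n$, and it cannot change elsewhere. Formula (8) follows from $\nu/\omega=\tau/(\vartheta-\varphi)$. ∎

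### 3.7 Foliated snaking in the side-branching model

**Proposition 5.** *For a nonempty open set of positive values of the other parameters, system (1) with $\rho=\rho_H$ satisfies (H1)–(H3) on an interval $[\rho_0,\rho_{\rm SN}]$ without an EP. On this set $\alpha\beta$, $\kappa b$ and $BB^*$ are positive, so $h<0<\epsilon$.*

*Proof.* The hypotheses and signs persist under small changes of the parameters, by the implicit function theorem and the continuity of the tail coefficients. We may therefore take $\rho_A=k_S=k_Y=0$.

Choose $4f\mu_Y^2<1$. Set $S=k_0/\mu_S$, and let $Y$ be the larger root of $Y=\mu_Y(1+fY^2)$. The linearization is then block triangular, with an invertible $(S,Y)$ block. For small $D_S,D_Y$, the decay rates of this block exceed those of $A$ and $H$. It suffices to treat the $(A,H)$ equations, which are of Gierer–Meinhardt type.

Put $\zeta^2=D_A\mu_H/(D_H\mu_A)$. Positive rescalings of $x,A,H,\rho$ give

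$$\mu_A^{-1}A_t=A_{xx}-A+A^2/H,\qquad \zeta^2\mu_H^{-1}H_t=H_{xx}-\zeta^2(H-\rho)+\zeta A^2.\tag{29}$$

We take $\zeta$ small. Then $\lambda_1=\zeta$ and $\lambda_2=1$, and we take $e_1,e_2$ in the positive $H$ and $A$ directions.

*The branch.* A localized steady state has

$$H=\rho+\tfrac12\int e^{-\zeta|x-x'|}A(x')^2\,dx'.$$

Substitute this in the first equation and use the spaces $C^2$ and $C^0$ with weight $e^{3|x|/4}$. Since $|e^{-\zeta|x-x'|}-1|\le\zeta(|x|+|x'|)$, the resulting map and its derivatives in $(A,\rho)$ converge as $\zeta\to0$.

Let $W=\frac32\operatorname{sech}^2(x/2)$, so that $\int W^2=6$. The limiting equation has the branch

$$A=HW,\qquad\rho=H-3H^2,\qquad 0<H<\tfrac13,$$

with $H$ constant. We keep a compact piece around the fold $H=1/6$.

The operator $\mathcal M=\partial_x^2-1+2W$ has kernel spanned by $W'$, is invertible on even functions, and satisfies $\mathcal MW=W^2$. The limiting linearization is

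$$\mathcal M\dot A-W^2\Big(\dot\rho+H\int W\dot A\Big).$$

On even functions it is onto, with kernel $\dot A=tW$, $\dot\rho=(1-6H)t$. So the branch is regular and has a quadratic fold. Both properties persist for small $\zeta$, and the branch can be parametrized by $\rho=\rho_{\rm SN}-a^2$. The odd kernel remains one-dimensional. The formula for $H$ gives

$$b=\tfrac12\int\cosh(\zeta x)A^2,\qquad\beta=\int\cosh(\zeta x)A\phi_A,$$

and both have positive limits.

*The adjoint.* Write $\psi=(\mu_A^{-1}\chi_A,\ \zeta^2\mu_H^{-1}\chi_H)$. Then

$$\chi_A''-\chi_A+2\frac AH\chi_A+2\zeta A\chi_H=0,\qquad \chi_H=-\frac1{2\zeta}\int e^{-\zeta|x-x'|}\frac{A^2}{H^2}\chi_A\,dx'.$$

After elimination of $\chi_H$ this operator also converges, and so do its null vectors in each parity class.

Scale the odd solution so that $\chi^o_A\to W'$. By oddness, $\chi_H^o$ is bounded uniformly in $\zeta$. Its tail coefficient is

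$$t_o=-\frac1{2\zeta}\int\sinh(\zeta x)\frac{A^2}{H^2}\chi^o_A\ \longrightarrow\ -\frac12\int xW^2W'=\frac16\int W^3>0.$$

Since $\int|H'|$ is bounded, $\int\psi\cdot Q'\to\mu_A^{-1}H\int W'^2>0$. This completes (H2) and shows that $\kappa>0$.

The even solution is normalized by $-\int(A/H)^2\chi_A^e=1$. The tail coefficient of $\chi_H^e$ is therefore $t_e\sim1/(2\zeta)$, and $\alpha>0$.

*The determinants.* Suppose that $u$ decays and $u''-u=g$, with $g$ bounded and $O(e^{-3x/2})$ as $x\to+\infty$. Then $\lim e^xu=-\frac12\int e^xg$. By dominated convergence, these limits for $A$ and $\phi_A$ converge as $\zeta\to0$. Hence

$$B=\lim e^{(1+\zeta)x}(\phi_HA'-\phi_AH')=-\beta\lim e^xA+O(\zeta)<0.$$

In $B^*$ we may replace $\chi^o$ by $\chi^*=\chi^o-(t_o/t_e)\chi^e$. Then $\chi_A^*\to W'$, and $\chi_H^*$ is uniformly bounded and has no slow tail. For $x>0$,

$$\chi_H^*=\int_x^\infty\frac{\sinh\zeta(x'-x)}{\zeta}\,\frac{A^2}{H^2}\chi_A^*\,dx'=O(e^{-2x})$$

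uniformly in $\zeta$. Dominated convergence now gives $\lim e^x\chi_A^*\to\lim e^xW'<0$. Since $B^*$ is a positive multiple of $t_e\lim e^x\chi_A^*$, it is negative too. ∎

## 4. Discussion and conclusions

Theorems 1 and 2 establish the universality conjectured in [12] in the region of monotone tails. For the diagram computed there, this region makes up about 97% of the parameter range. For two-component systems, the description near the fold needs only a nondegenerate fold, distinct real decay rates, and $\kappa b\ne0$.

Formula (4) makes the observed unequal spacing quantitative. Within any one state, an LS gap is asymptotically the mean of an LL gap and an SS gap.

When $\alpha\beta\neq0$, the right folds involve two scales in $\rho$. The folds of Theorem 2(iii) are spread over an interval of order $e^{-2\lambda_1\ell}$. The Hénon bifurcations occupy a much smaller interval, of order $e^{-(\lambda_1+\lambda_2)\ell}$. This is consistent with computed diagrams in which all cross-links appear to start at one point.

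Three expectations in [12] need to be modified.

- **Most cross-links are not secondary branches.** The number of nonconstant symmetric cyclic words is $2^{(N+1)/2}-2$ for odd $N$ and $3\cdot2^{N/2-1}-2$ for even $N$. Only $N-1$ symmetric half-branches leave the primary branch, and the first discrepancy occurs at $N=4$.
- **The longest modulation need not bifurcate nearest the fold.** For the parameters of Proposition 5 it bifurcates farthest away.
- **An EP differs from a Belyakov–Devaney point.** Each family of bound pairs in Theorem 4 ends in a fold at finite separation. If $r>1$, these folds lie on the side where the leading eigenvalue is real.

Some questions remain open. We have not treated the origin of the branches at the Turing point or the upper left folds. We have verified the hypotheses for (1) in the regime of Proposition 5, but not at the particular parameter values of [12]. The required domain size depends on $N$. Finally, we have not determined whether states with asymmetric words, which first occur at $N=6$, actually drift. They do not when $F$ is a gradient, since multiplying (2) by $U'$ and integrating then gives $c=0$.
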